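# The sign twist on the Springer sheaf, by an explicit homotopy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Weyl group acts on the Springer sheaf in two ways, by restriction and by Fourier transform. Achar, Henderson, Juteau and Riche proved that, for arbitrary coefficients, the two actions differ by the sign character. We give a short proof that treats all coefficient rings at once. Both actions are computed on the compactly supported cohomology of the Springer sheaf over a half-space. The sign appears as the degree of complex conjugation on a root line.

## 1. Introduction

Let $G$ be a connected complex reductive group with Lie algebra $\mathfrak g$, nilpotent cone $\mathcal N$ and flag variety $\mathcal B$. Let $W$ be its universal Weyl group, with sign character $\varepsilon$. Let $k$ be a commutative noetherian ring of finite global dimension, and let $\mathrm{Spr}$ be the Springer sheaf with coefficients in $k$. Restriction and Fourier–Sato transform define two ring homomorphisms
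$$\rho,\ \varphi: k[W]\to \operatorname{End}(\mathrm{Spr}),$$
recalled in §2. The map $\varphi$ is an isomorphism by construction.

**Theorem** ([AHJR, Theorem 1.1]). *For every $w\in W$ we have $\rho(w)=\varepsilon(w)\varphi(w)$. In particular, $\rho$ is an isomorphism.*

### Previous work

The action by restriction is due to Lusztig [L] and Borho–MacPherson [BM]. In characteristic zero, Hotta [Ho] compared it with Springer's original action. The formulation by Fourier transform is due to Ginzburg [Gi], Hotta–Kashiwara [HK] and Brylinski [Br], and Juteau [J] extended that construction to modular coefficients. Riche [Ri] proved that $\rho$ is bijective using Borel–Moore homology, under restrictions on the characteristic. See [CR] for a recent account and a parabolic variant.

The only proof of the theorem for general $k$ that I know is that of Achar, Henderson, Juteau and Riche [AHJR]. It compares the actions on the stalk at $0$, which is $H^*(\mathcal B;k)$. This uses Spaltenstein's identification of the restriction action there with the classical action, Poincaré duality, and the fact that $H^*(\mathcal B;\mathbb Q)$ is the regular representation.

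The stalk at $0$ need not be a faithful $k[W]$-module, as one sees for $G=SL_2$ and $k=\mathbb F_2$. So [AHJR] first proves the theorem over $\mathbb Z$ and then transfers it to $k$, by regarding $\mathrm{Spr}$ as a functor of the coefficient module. Both stages rely on a series of compatibilities between isomorphisms of sheaf functors.

### What is new

The contribution of this paper is the proof. We replace the stalk at $0$ by a module $M$ that is faithful for every $k$, and we write down both actions in explicit coordinates on $M$. As a result:

- There is no change of rings and no distinction between characteristics.
- The cohomology of $\mathcal B$ and the invariant theory of $W$ are not used.
- No compatibility between different isomorphisms of functors has to be checked. Only their naturality is used.

The inputs are the facts needed to define $\rho$ and $\varphi$, the Fourier inversion formula, and elementary topology and Lie theory. No result of [AHJR] is used. As in their Theorem 1.1, we work over $\mathbb C$; we do not discuss their separate étale analogue.

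The idea of seeing the $W$-action by deforming $\mathcal N$ to a regular semisimple orbit is due to Slodowy [Sl] and Rossmann [Ro]. Proper homotopies were used in Springer theory by Kazhdan–Lusztig [KL]. Grinberg [Gr] studied the generic stalk of the Fourier transform, with complex coefficients, by Picard–Lefschetz theory and reduction to rank one. Our module $M$ is such a stalk, but here the explicit formula (7) takes the place of nearby cycles and Picard–Lefschetz theory.

## 2. The two actions

### Conventions

Sheaves and cohomology have coefficients in $k$, spaces are locally compact Hausdorff, and functors are derived. For a closed subset $Z$, we write $k_Z$ for the constant sheaf on $Z$ extended by zero. We use three elementary facts.

- **(T1)** If $Z'\subset Z$ are closed and $Z'$ is nonempty and connected, then $\operatorname{Hom}(k_Z,k_{Z'})=H^0(Z')$ is free of rank one, generated by the restriction morphism.
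- **(T2)** $H_c^*((0,1]\times Z)=0$ for every $Z$. In particular, a closed half-space has $H^*_c=0$.
- **(T3)** Properly homotopic maps induce the same map on $H_c^*$.

Put $N=\dim\mathcal B$. Suppose that a closed subset $L\subset Z$ is a complex affine space of dimension $N$. For $c\in H_c^{2N}(Z)$, we write $\int_L c$ for the restriction of $c$ to $H_c^{2N}(L)=k$, using the complex orientation.

### The action on the Grothendieck sheaf

We view $\mathcal B$ as the variety of Borel subalgebras $\mathfrak b$, and put $\mathfrak n_{\mathfrak b}=[\mathfrak b,\mathfrak b]$. Consider the subbundles
$$\widetilde{\mathfrak g}=\{(x,\mathfrak b):x\in\mathfrak b\},\qquad \widetilde{\mathcal N}=\{(x,\mathfrak b):x\in\mathfrak n_{\mathfrak b}\}$$
of $\mathfrak g\times\mathcal B$. Let $p:\mathfrak g\times\mathcal B\to\mathfrak g$ be the projection and $\pi$ its restriction to $\widetilde{\mathfrak g}$, so that $\widetilde{\mathcal N}=\pi^{-1}(\mathcal N)$. Put
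$$\mathcal G=p_!k_{\widetilde{\mathfrak g}},\qquad \mathcal S=p_!k_{\widetilde{\mathcal N}}.$$
Then $\mathcal S[2N]$ is $\mathrm{Spr}$ extended by zero to $\mathfrak g$, so $\operatorname{End}(\mathcal S)=\operatorname{End}(\mathrm{Spr})$.

Over the regular semisimple set $\mathfrak g_{\rm rs}$, the map $\pi$ is a connected Galois covering with group $W$, and the deck transformations commute with $G$ [CG, §3.1]. A simple reflection $s$ acts as follows. Let $x$ be a regular element of a Cartan subalgebra $\mathfrak t\subset\mathfrak b$, and let $\alpha$ be the simple root of $(\mathfrak b,\mathfrak t)$ corresponding to $s$. Then $s$ sends $(x,\mathfrak b)$ to $(x,\mathfrak b^s)$, where $\mathfrak b^s$ is obtained from $\mathfrak b$ by replacing the root space $\mathfrak g_\alpha$ with $\mathfrak g_{-\alpha}$.

The map $\pi$ is small [L], so $\mathcal G[\dim\mathfrak g]$ is the intermediate extension of its restriction to $\mathfrak g_{\rm rs}$. Intermediate extension is fully faithful. (For general $k$, see [A, Proposition 3.8.7 and Lemma 3.3.3].) Hence pullback by deck transformations extends uniquely to an action on $\mathcal G$, and gives an isomorphism
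$$\delta:k[W]\xrightarrow{\ \sim\ }\operatorname{End}(\mathcal G).$$

### The action by restriction

By proper base change, the restriction morphism $\mathrm{res}:\mathcal G\to\mathcal S$ is an isomorphism over $\mathcal N$. The action $\rho$ is defined by
$$\rho(w)\circ\mathrm{res}=\mathrm{res}\circ\delta(w).\tag{1}$$

### The action by Fourier transform

Fix a nondegenerate $G$-invariant bilinear form $\langle\ ,\ \rangle$ on $\mathfrak g$. Then $\mathfrak b^\perp=\mathfrak n_{\mathfrak b}$. Let $Y$ be a point or $\mathcal B$, and let
$$q,\check q:\{(x,y)\in\mathfrak g\times\mathfrak g:\operatorname{Re}\langle x,y\rangle\le0\}\times Y\longrightarrow\mathfrak g\times Y$$
be the projections that keep $x$ and $y$ respectively. With $m=\dim\mathfrak b$, we normalize the Fourier–Sato transform as
$$\mathbb F_Y=\check q_!\,q^*[2m],$$
and we omit $Y$ when it is a point. We apply it to conic complexes, meaning those whose cohomology sheaves are locally constant on the orbits of scaling by $\mathbb R_{>0}$. It has the following standard properties.

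**(F1)** $\mathbb F_Y$ is a $k$-linear autoequivalence of the category of conic complexes. Up to shift, its inverse is given by the same formula with $x,y$ interchanged and the inequality reversed [KS, Definition 3.7.8 and Theorem 3.7.9]. Taking the stalk at $\xi\in\mathfrak g$ gives an isomorphism
$$H^0(K_\xi)\cong H_c^{2N}\big(\{y:\operatorname{Re}\langle\xi,y\rangle\ge0\},\ \mathbb FK\big),$$
natural in the conic complex $K$ on $\mathfrak g$.

**(F2)** Base change gives a natural isomorphism $\mathbb F\,p_!\cong p_!\,\mathbb F_{\mathcal B}$ [KS, Proposition 3.7.13].

**(F3)** If $Y'\subset Y$ is closed and $V\subset\mathfrak g\times Y'$ is a complex subbundle, then $\mathbb F_Yk_V\cong k_{V^\perp}[2m-2\operatorname{rk}V]$.

To see (F3), consider $\check q:q^{-1}(V)\to\mathfrak g\times Y$. Over $V^\perp$ it is a complex vector bundle of rank $\operatorname{rk}V$. Its other fibres are empty or closed half-spaces, and contribute nothing by (T2).

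In particular $\mathbb F_{\mathcal B}k_{\widetilde{\mathfrak g}}\cong k_{\widetilde{\mathcal N}}$. Combining this with (F2) gives $\Theta:\mathbb F\mathcal G\xrightarrow{\sim}\mathcal S$, and one defines
$$\varphi(w)=\Theta\circ\mathbb F(\delta(w))\circ\Theta^{-1}.$$
By (T1), the isomorphism $\mathbb F_{\mathcal B}k_{\widetilde{\mathfrak g}}\cong k_{\widetilde{\mathcal N}}$ is unique up to a unit of $k$, so its choice does not affect $\varphi$. Thus $\rho$ and $\varphi$ are exactly the maps denoted $\dot\rho$ and $\dot\varphi$ in [AHJR]. Since $\mathbb F$ is an equivalence, $\varphi:k[W]\to\operatorname{End}(\mathcal S)$ is an isomorphism.

## 3. The Fourier action over a half-space

Fix a maximal torus $T$ with Lie algebra $\mathfrak t$, and let $\mathfrak t_{\mathbb R}\subset\mathfrak t$ be the real span of the cocharacters. The elements $\xi\in\mathfrak t$ with $\operatorname{Re}\langle\xi,\mathfrak t_{\mathbb R}\rangle=0$ form a real form of $\mathfrak t$, so we can fix a regular one. Put
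$$X=\{y\in\mathfrak g:\operatorname{Re}\langle\xi,y\rangle\ge0\}.$$
Root spaces are orthogonal to $\mathfrak t$, so
$$\mathfrak t_{\mathbb R}\oplus\bigoplus_{\beta\text{ a root}}\mathfrak g_\beta\ \subset\ X.\tag{2}$$

The ring $\operatorname{End}(\mathcal S)$ acts on
$$M=H_c^{2N}(X,\mathcal S)=H_c^{2N}\big(\pi^{-1}(X\cap\mathcal N)\big).$$
Let $\Sigma$ be the set of Borel subalgebras containing $\mathfrak t$, which we identify with $\pi^{-1}(\xi)$. By (2), each $\mathfrak b\in\Sigma$ defines a linear form
$$\lambda_{\mathfrak b}:M\to k,\qquad \lambda_{\mathfrak b}(c)=\int_{\mathfrak n_{\mathfrak b}\times\{\mathfrak b\}}c.$$

**Proposition 1.** *The $\operatorname{End}(\mathcal S)$-module $M$ is faithful, and $(\lambda_{\mathfrak b})_{\mathfrak b\in\Sigma}:M\to k^\Sigma$ is bijective. For every simple reflection $s$ and every $\mathfrak b\in\Sigma$,*
$$\lambda_{\mathfrak b}\circ\varphi(s)=\lambda_{\mathfrak b^s}.$$

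*Proof.* Property (F1) for $K=\mathcal G$, followed by $\Theta$, gives an isomorphism
$$\theta:k^\Sigma=H^0(\mathcal G_\xi)\xrightarrow{\ \sim\ }M.$$
By naturality it carries $\delta(w)$ to $\varphi(w)$. Now $k^\Sigma$ is the regular representation of $W$, and $\varphi$ is surjective. Hence $M$ is faithful.

For $v\in k^\Sigma$ we have $(\delta(s)v)(\mathfrak b)=v(\mathfrak b^s)$. So the other two assertions follow once we find a unit $\kappa\in k$ such that
$$\lambda_{\mathfrak b}(\theta v)=\kappa\,v(\mathfrak b)\qquad\text{for all }v\in k^\Sigma,\ \mathfrak b\in\Sigma.\tag{3}$$

First fix $\mathfrak b$. By construction, $\theta$ is the case $A=k_{\widetilde{\mathfrak g}}$ of the isomorphism
$$H^0(\{\xi\}\times\mathcal B,\,A)\cong H_c^{2N}(X\times\mathcal B,\,\mathbb F_{\mathcal B}A)$$
given by (F1) and (F2), which is natural in $A$. Apply naturality to the restriction morphism $j:k_{\widetilde{\mathfrak g}}\to k_{\mathfrak b\times\{\mathfrak b\}}$. On the left, $j$ induces $v\mapsto v(\mathfrak b)$. On the right, (F3) identifies $\mathbb F_{\mathcal B}(j)$ with an element of $\operatorname{Hom}(k_{\widetilde{\mathcal N}},k_{\mathfrak n_{\mathfrak b}\times\{\mathfrak b\}})$. This element generates the Hom module, because $j$ is a generator and $\mathbb F_{\mathcal B}$ is an equivalence. By (T1) it is a unit times the restriction morphism, so it induces a unit times $\lambda_{\mathfrak b}$. This proves (3) with a unit $\kappa_{\mathfrak b}$ that might depend on $\mathfrak b$.

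To see that it does not, take for $v$ the constant function $\mathbf 1$. It comes from the adjunction morphism $k_{\mathfrak g}\to\mathcal G$. By naturality in (F1), $\theta\mathbf 1$ lies in the image of the map
$$H_c^{2N}(X,\mathbb Fk_{\mathfrak g})\to H_c^{2N}(X,\mathcal S)$$
induced by the corresponding morphism $\mathbb Fk_{\mathfrak g}\to\mathcal S$. By (F3), $\mathbb Fk_{\mathfrak g}$ is supported at the point $0\in X$, so the source equals $H_c^{2N}(\mathfrak g,\mathbb Fk_{\mathfrak g})$. Therefore $\theta\mathbf 1$ is the restriction of a class $\tau\in H_c^{2N}(\mathfrak g,\mathcal S)=H_c^{2N}(\widetilde{\mathcal N})$.

Thus $\kappa_{\mathfrak b}=\lambda_{\mathfrak b}(\theta\mathbf 1)$ is the integral of $\tau$ over the fibre at $\mathfrak b$ of the complex vector bundle $\widetilde{\mathcal N}\to\mathcal B$. Since $\mathcal B$ is path connected, (T3) shows that this integral is independent of $\mathfrak b$. ∎

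## 4. The restriction action over the same half-space

**Proposition 2.** *For every simple reflection $s$ and every $\mathfrak b\in\Sigma$,*
$$\lambda_{\mathfrak b}\circ\rho(s)=-\lambda_{\mathfrak b^s}.$$

*Proof.* Let $\alpha$ be the simple root of $(\mathfrak b,\mathfrak t)$ corresponding to $s$. Choose an $\mathfrak{sl}_2$-triple $E\in\mathfrak g_\alpha$, $H\in\mathfrak t_{\mathbb R}$, $F\in\mathfrak g_{-\alpha}$. Let $\mathfrak u$ be the sum of the root spaces of $\mathfrak b$ other than $\mathfrak g_\alpha$. It is stable under this $\mathfrak{sl}_2$, and
$$\mathfrak n:=\mathfrak n_{\mathfrak b}=\mathbb CE\oplus\mathfrak u,\qquad \mathfrak n':=\mathfrak n_{\mathfrak b^s}=\mathbb CF\oplus\mathfrak u.$$

Choose a regular $a\in\mathfrak t_{\mathbb R}$ with $\alpha(a)=2$. Its orbit $O\cong G/T$ is closed in $\mathfrak g$ and lies in $\mathfrak g_{\rm rs}$. Since $a$ is regular, $a+\mathfrak n=\exp(\mathfrak n)\cdot a$ and $a+\mathfrak n'=\exp(\mathfrak n')\cdot a$ [CG, §3.1]. By (2), both of these affine spaces lie in $O\cap X$.

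*Step 1: extend classes off the nilpotent cone.* Let $\nu(y)$ be the spectral radius of $y\in\mathfrak g$ in a fixed faithful representation of $G$, rescaled so that $\nu(a)=1$. The function $\nu$ is continuous and $G$-invariant, vanishes exactly on $\mathcal N$, and satisfies $\nu(ty)=t\nu(y)$ for $t\geq0$. Put
$$X_1=\{y\in X:\nu(y)\le1\}.$$
Scaling identifies the complement of $\pi^{-1}(X\cap\mathcal N)$ in $\pi^{-1}(X_1)$ with
$$(0,1]\times\pi^{-1}\big(X\cap\{\nu=1\}\big).$$
By (T2) and the long exact sequence of a closed subset, the restriction map
$$H_c^{2N}(X_1,\mathcal G)=H_c^{2N}(\pi^{-1}X_1)\longrightarrow M$$
is bijective. Fix $c\in M$ and let $\tilde c$ be its preimage. By (1), the preimage of $\rho(s)c$ is $\delta(s)\tilde c$.

*Step 2: move the cycles to the orbit $O$.* Define two sections of $\pi$ over $O$ by
$$\sigma(g\cdot a)=(g\cdot a,\ g\cdot\mathfrak b),\qquad \sigma'(g\cdot a)=(g\cdot a,\ g\cdot\mathfrak b^s).$$
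We regard them as closed embeddings $O\cap X\to\pi^{-1}(X_1)$. The deck transformation $s$ exchanges them. Over $\mathfrak g_{\rm rs}$, the map $\delta(s)$ is pullback by this deck transformation, so
$$\sigma^*(\delta(s)\tilde c)=\sigma'^*\tilde c=:\omega\ \in H_c^{2N}(O\cap X).\tag{4}$$

For $0\le t\le1$ and $n\in\mathfrak n$, the element $ta+n$ lies in $X$ by (2), and $\nu(ta+n)=t$ by Lie's theorem. So $(t,n)\mapsto(ta+n,\mathfrak b)$ is a proper homotopy in $\pi^{-1}(X_1)$ from $\mathfrak n\times\{\mathfrak b\}$ to $(a+\mathfrak n)\times\{\mathfrak b\}=\sigma(a+\mathfrak n)$. In the same way, $\mathfrak n'\times\{\mathfrak b^s\}$ is properly homotopic to $\sigma'(a+\mathfrak n')$. By (T3) and (4),
$$\lambda_{\mathfrak b}(\rho(s)c)=\int_{a+\mathfrak n}\omega,\qquad \lambda_{\mathfrak b^s}(c)=\int_{a+\mathfrak n'}\omega.\tag{5}$$

*Step 3: the sign.* By (5), it remains to prove that
$$\int_{a+\mathfrak n}\omega=-\int_{a+\mathfrak n'}\omega.\tag{6}$$
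For $t\in[0,1]$, $z\in\mathbb C$ and $u\in\mathfrak u$, put $R=\sqrt{1+t(1-t)|z|^2}$ and
$$\gamma_t(z,u)=(a-H)+\big(RH+(1-t)z\,E-t\bar z\,F\big)+u.\tag{7}$$
We check that $\gamma$ is a proper map $[0,1]\times\mathbb C\times\mathfrak u\to O\cap X$.

- It takes values in $X$ by (2), because $R$ is real.
- It takes values in $O$. The middle term of (7) is the element
$$\begin{pmatrix}R&(1-t)z\\-t\bar z&-R\end{pmatrix}\in\mathfrak{sl}_2 .$$
This matrix has determinant $-1$, so it is $SL_2$-conjugate to $H$. The group $SL_2$ preserves $\mathfrak u$, and it fixes $a-H$ because $\alpha(a-H)=0$. Hence $\gamma_t(z,u)$ is conjugate to an element of $a+\mathfrak u\subset O$.
- It is proper. Its $\mathfrak u$-component is $u$, and the absolute values of its coefficients of $E$ and $F$ add up to $|z|$.

The two ends of this homotopy are
$$\gamma_0(z,u)=a+zE+u,\qquad \gamma_1(z,u)=a-\bar zF+u.$$
The first parametrizes $a+\mathfrak n$ with its complex orientation. The second parametrizes $a+\mathfrak n'$ with the opposite of its complex orientation, since $z\mapsto-\bar z$ is a reflection of the plane. So (6) follows from (T3). ∎

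## 5. Proof of the theorem

Let $s$ be a simple reflection. By Propositions 1 and 2,
$$\lambda_{\mathfrak b}\circ\big(\rho(s)+\varphi(s)\big)=0\qquad\text{for all }\mathfrak b\in\Sigma.$$
The $\lambda_{\mathfrak b}$ are coordinates on $M$, so $\rho(s)+\varphi(s)$ acts as zero on $M$. Since $M$ is faithful, $\rho(s)=-\varphi(s)$ in $\operatorname{End}(\mathcal S)=\operatorname{End}(\mathrm{Spr})$. The simple reflections generate $W$, so $\rho(w)=\varepsilon(w)\varphi(w)$ for all $w\in W$. As $\varphi$ is an isomorphism, so is $\rho$. ∎
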